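# Multi-breather negative-temperature states of the discrete nonlinear Schrödinger equation: a proof of metastability in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the discrete nonlinear Schrödinger chain has metastable states with a negative temperature and a finite density of breathers at every mass density $a$ and energy density $h>2a^2$. For breathers of large mass $B$, the density is $\rho\simeq(h-2a^2)/B^2$ and the microcanonical thermometer reads $\beta\simeq-1/(2aB)$. Under the exact Hamiltonian flow these states remain stationary, and do not coarsen, for a time $\exp(c\sqrt{B\ln B})$ independent of the system size. States with the same density, reading and lifetime are generated from independent random sites by switching on the hopping. The construction extends to lattices of dimension up to four.

---

Condensates in deep optical lattices and light in coupled waveguides are both described by the discrete nonlinear Schrödinger (DNLS) equation. Its phase diagram contains a region $\mathrm R_n$, above the infinite-temperature line, where no Gibbs measure exists [1]. Entropy is maximized there by placing all the excess energy in one breather [2]. The simulations of Iubini, Franzosi, Livi, Oppo and Politi [3] showed a different behavior: the chain settles in a negative-temperature (NT) state with a finite density of breathers. Those authors attributed the effect to the freezing of tall breathers, and called for a theory linking lifetime, breather height, density and system size.

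In this Letter we construct such states throughout $\mathrm R_n$ and prove that they are metastable. Each breather carries a local adiabatic invariant. Constraining all these invariants gives an ensemble that is well defined at negative temperature, has a fully nonlinear thermal background, and has almost maximal entropy. We bound its lifetime from below, uniformly in the system size (Theorem 1), and compute its densities and temperature (Theorem 2). We then give a preparation protocol that requires no knowledge of the invariants.

***Model and state of the art.*** On a periodic cubic lattice with $N=L^d$ sites, let $A_j=|z_j|^2$ and

$$H=\sum_jA_j^2+J\sum_{\langle jk\rangle}(z_j\bar z_k+\bar z_jz_k),\qquad \dot z_j=i\,\frac{\partial H}{\partial\bar z_j}.\tag{1}$$

The model of [3] is $d=1$, $J=1$, up to the unit of time. The energy $H$ and the mass $A=\sum_jA_j$ are conserved. In terms of their densities, $\mathrm R_n=\{h>2a^2\}$.

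Stochastic substitutes for (1) coarsen as a power law [3,4], or logarithmically if the coupling of tall breathers is suppressed by hand [4]. Delocalized NT equilibria exist only in a strip of width $N^{-1/3}$ above the critical line [5]. For the Hamiltonian dynamics, simulations indicate that the lifetime of one breather grows exponentially with its mass [6]. An adiabatic invariant was proposed as the cause [6] and computed to low order in a model with one-way coupling [7].

The closest earlier work is that of Iubini and Politi [8]. They describe breather-free NT states by a truncated Gibbs weight and estimate the lifetime with Kramers' formula. These states have $h-2a^2=O(|\beta|)$, so the long-lived ones lie next to the critical line. They suggest that states with many breathers require a generalized Gibbs ensemble, and leave its construction open.

The rigorous results concern other situations. They cover exact breathers and their small neighborhoods [9], adiabatic invariants in ordinary Gibbs states [10], and a Brownian substitute for (1), whose relaxation time is $e^{\Theta(\sqrt N)}$ [11]. Our proof uses exponential averaging [12], the restricted ensembles of Penrose and Lebowitz [13], and propagation estimates of the type developed in [14].

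Throughout, $a>0$ is fixed, $B$ is large, and $C$ denotes constants that do not depend on $B$ or $N$. Distances are graph distances. We set

$$x=\sqrt{B\ln B},\qquad n=\lfloor B/(80x)\rfloor,\qquad \Lambda=B^{1/5}.$$

To include the preparation protocol, we allow a time-dependent hopping $J\in C^n$ with

$$|J^{(l)}(t)|\le l!\qquad(0\le l\le n).\tag{2}$$

***Adiabatic invariants.*** Consider one breather, located at the origin.

**Lemma 1.** *Let $B$ be large and $B/2\le b\le2B$. There is a real $C^1$ function $Q(z,t)$, invariant under global phase rotations and depending only on the sites $|j|\le n$, such that*

$$|Q-A_0|+\Big|\frac{\partial Q}{\partial A_0}-1\Big|\le B^{-1/5},\qquad \Big|\frac{dQ}{dt}\Big|\le e^{-x/500}\tag{3}$$

*whenever $|A_0-b|\le2$ and $A_j\le x$ for $0<|j|\le n+1$. Time enters $Q$ only through $J(t),\dots,J^{(n-1)}(t)$, and $Q=A_0$ when these vanish.*

*Proof. (i) Series and norms.* Write $z_0=\sqrt{b+y}\,e^{i\phi}$. The Poisson bracket is

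$$\{F,G\}=\partial_\phi F\,\partial_yG-\partial_yF\,\partial_\phi G+i\sum_{j\ne0}\big(\partial_{z_j}F\,\partial_{\bar z_j}G-\partial_{\bar z_j}F\,\partial_{z_j}G\big).$$

Treat $J_l=J^{(l)}/l!$ as variables with $\partial_tJ_l=(l+1)J_{l+1}$. Let $P$ be conjugate to time, so that $\{F,P\}=\partial_tF$. Then $dF/dt=\{F,\mathcal H\}$, where

$$\mathcal H=H_0+V+P+U,\qquad H_0=(b+y)^2+\sum_{j\ne0}A_j^2 .$$

Here $U$ is the hopping on the bonds at the origin and $V$ is the remaining hopping.

We expand functions in the monomials

$$M=y^pe^{ik\phi}\prod_{j\ne0}z_j^{\alpha_j}\bar z_j^{\alpha'_j}\prod_lJ_l^{e_l}.$$

The *order* of $M$ is $m=\sum_l(l+1)e_l$, and its degree is $\deg M=p+|k|+|\alpha|+|\alpha'|$. We give $P$ order one, so orders add under brackets. In steps (ii) and (iii), and in the definition of $Q$, all orders above $n$ are discarded.

Put $\ell=\alpha-\alpha'$. Call a series *local* if each of its monomials has order $m\ge1$, involves only sites $|j|\le m$, and satisfies $\sum_j|\ell_j|\le2m$. The series $U$ is local. Brackets of local series with each other, or with $V+P$, are local.

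For $0\le\sigma\le1$ define the submultiplicative norm

$$\Big\|\sum_M c_MM\Big\|_\sigma=\sum_M|c_M|\,\Lambda^{m}x^{\,p+(|\alpha|+|\alpha'|)/2}e^{\sigma\deg M}.$$

Its derivative in $\sigma$, written $\|F\|'_\sigma$, obeys $\|F\|'_\sigma\le\|F\|_{\sigma+\delta}/(e\delta)$. Differentiating monomials gives

$$\|\{F,G\}\|_\sigma\le\frac{\|F\|'_\sigma\|G\|'_\sigma}{x},\qquad \|\{F,V+P\}\|_\sigma\le\Lambda\big(2d\|F\|'_\sigma+m\|F\|_\sigma\big),\tag{4}$$

where $F$ has order $m$ in the second bound. By (2), a local series of order $m\le n+1$ satisfies

$$|F|\le\Lambda^{-m}\|F\|_0\tag{5}$$

on the domain of the lemma.

*(ii) One averaging step.* Suppose that $\mathcal H_m=H_0+V+P+R_m$, where $R_m$ is local and its terms of order below $m$ do not depend on $\phi$. Initially $R_1=U$. Let $G_m$ be the part of $R_m$ with order $m$ and $k\ne0$. We have

$$\{M,H_0\}=2i\Big(kb+ky+\sum_j\ell_jA_j\Big)M.$$

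For the monomials of $G_m$, the choice of $n$ gives

$$\Big\|ky+\sum_j\ell_jA_j\Big\|_\sigma\le|k|ex+2ne^2x\le|k|b/2 .$$

A geometric series therefore yields a local solution of $\{\chi_m,H_0\}=G_m$ with $\|\chi_m\|_\sigma\le2\|G_m\|_\sigma/B$.

Put $\mathcal L_m=\{\cdot,\chi_m\}$ and $\mathcal H_{m+1}=e^{\mathcal L_m}\mathcal H_m$. Then

$$R_{m+1}=R_m-G_m+\sum_{r\ge1}\Big(\frac{\mathcal L_m^rR_m}{r!}-\frac{\mathcal L_m^rG_m}{(r+1)!}\Big)+\sum_{r\ge0}\frac{\mathcal L_m^r\{V+P,\chi_m\}}{(r+1)!}.\tag{6}$$

Both sums have order above $m$, so the step can be repeated.

*(iii) Iteration.* Take $\delta_1=1/8$ and $\delta_m=1/(8n)$ for $2\le m\le n$. Let $\sigma_1=1$ and $\sigma_{m+1}=\sigma_m-2\delta_m$, so that all $\sigma_m\ge1/2$. Write

$$u_m=\|R_m\|_{\sigma_m},\qquad g_m=\|G_m\|_{\sigma_m},\qquad q_m=\frac{2g_m}{Bx\delta_m^2}.$$

Apply (4) $r$ times, losing $\delta_m/r$ in $\sigma$ each time, and use $r^r\le e^rr!$. This gives

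$$\|\mathcal L_m^rF\|_{\sigma-\delta_m}\le r!\,q_m^r\,\|F\|_\sigma\qquad(\delta_m\le\sigma\le\sigma_m-\delta_m).\tag{7}$$

The norm is a sum over monomials, so $\|R_m-G_m\|_{\sigma_m}=u_m-g_m$. Also $m\le1/\delta_m$. If $q_m\le1/2$, Eqs. (4), (6) and (7) imply

$$u_{m+1}\le u_m-g_m+\frac{Cg_m}{B}\Big(\frac{u_m}{x\delta_m^2}+\frac{\Lambda}{\delta_m}\Big).\tag{8}$$

At the first step $u_1=g_1\le C\Lambda\sqrt{xB}$. Hence $q_1\to0$ as $B\to\infty$, and $u_2\le C\Lambda^2$.

For $m\ge2$ we have $\delta_m^{-2}\le B$. If $u_m\le u_2$, then $q_m\le2g_m/x\le CB^{-1/10}$, and the last term of (8) is at most $CB^{-1/10}g_m$. By induction, $u_{m+1}\le u_m-g_m/2$. Therefore

$$\sum_{m\ge2}g_m\le C\Lambda^2,\qquad \sum_{m\ge1}q_m\to0,\qquad \frac1B\sum_{m\ge1}g_m\to0.\tag{9}$$

*(iv) The invariant.* Define

$$Y_m=e^{-\mathcal L_m}\cdots e^{-\mathcal L_n}y-y,\qquad Y_{n+1}=0,\qquad Q=A_0+Y_1 .$$

The Hamiltonian $\mathcal H_{n+1}$ does not depend on $\phi$, so it commutes with $y$. The maps $e^{\mathcal L_m}$ preserve brackets. Hence $\{Q,\mathcal H\}$ vanishes through order $n$.

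To bound $Y_1$, use the recursion

$$Y_m=e^{-\mathcal L_m}Y_{m+1}+\sum_{r\ge0}\frac{(-\mathcal L_m)^r\,\partial_\phi\chi_m}{(r+1)!},$$

together with $\|\partial_\phi\chi_m\|_{3/8}\le Cg_m/B$. Start at $\sigma=3/8$ and lose $\delta_m$ at each step. By (7) and (9),

$$\|Y_1\|_{1/8}\le\prod_m(1-q_m)^{-1}\sum_m\frac{Cg_m}{B}\to0 .$$

Thus $\|Y_1\|_0+\|Y_1\|'_0\le1$ for large $B$, and (5) gives the first bound in (3).

Without truncation, $dQ/dt=\{Y^{(n)},U+V+P\}$, where $Y^{(n)}$ is the part of $Y_1$ of order $n$. This series has order $n+1$, and by (4) its norm at $\sigma=0$ is at most $C\Lambda\sqrt B$. So $|dQ/dt|\le C\sqrt B\,\Lambda^{-n}$. Since $n\ln\Lambda=x/400+O(\ln B)$, the second bound follows.

Every step preserves reality and phase invariance. The number $b$ is only the expansion point, so $Q$ as a function of $z$ does not depend on it. ∎

***DNLS dynamics.*** A *pattern* is a set $S$ of sites at mutual distances at least $B/x$, with heights $b_s\in[B/2,2B]$ for $s\in S$. The *window* of $s$ is the ball of radius $n+1$ around it. Windows are disjoint, and each carries an invariant $Q_s$. Define

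$$\Omega_t=\big\{z:\ A_j\le x\ \ (j\notin S);\quad |A_s-b_s|\le2,\ \ |Q_s(z,t)-b_s|\le1\ \ (s\in S)\big\}$$

and the probability measure

$$\nu_t(dz)\propto e^{-\beta H-\mu A}\,\mathbf 1_{\Omega_t}(z)\,dz,\qquad \frac1{2a}\le\mu\le\frac2a.\tag{10}$$

By (3), the constraints $|A_s-b_s|\le2$ are never saturated. We consider two cases:

- **(I)** $J\equiv1$ and $|\beta|\le\mu/(4x)$. Then $\nu_t=\nu$ does not depend on time. For $\beta<0$ this is the NT state.
- **(II)** $\beta=0$ and $J$ obeys (2).

**Theorem 1.** *There are $c>0$ and $B_0$, depending only on $a$ and $d$, with the following property. Let $B\ge B_0$ and*

$$\tau=\exp\big(c\sqrt{B\ln B}\big).$$

*Take any lattice size and any pattern, in case (I) or (II). Let $z(t)$ solve (1) with $z(0)$ drawn from $\nu_0$. Then, for every site $i$:*

*(a) With probability at least $1-1/\tau$, at all times $0\le t\le\tau$ one has $|A_i(t)-b_i|\le2$ if $i\in S$, and $A_i(t)\le x+1$ if $i\notin S$.*

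*(b) For each $0\le t\le\tau$, one can couple $z(t)$ with a sample $\zeta$ of $\nu_t$ so that*

$$\mathbb E\max_{|j-i|\le\tau}|z_j(t)-\zeta_j|^6\le1/\tau .$$

Part (a) says that breathers appear, grow or disappear on an expected fraction at most $1/\tau$ of the sites. In case (I), part (b) says that the local statistics are stationary.

In a very large lattice one expects the constraints to fail somewhere almost at once, so we cannot show that the orbit stays in $\Omega_t$. We compare it instead with a flow that evolves only a finite region and preserves the weight in (10) exactly.

*Proof. (i) Densities near the boundary.* By (3) we may use $(Q_s,\phi_s)_{s\in S}$ and $(z_j)_{j\notin S}$ as coordinates. Then $\Omega_t$ is a product set, and each breather contributes a Jacobian factor between two positive constants.

Varying one coordinate changes at most one $A_s$, by at most $4$. So the logarithm of the density changes by at most

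$$K=C(1+|\beta|B)=O(x/\ln B),$$

apart from the term $-\beta A_j^2-\mu A_j$ when the coordinate is $z_j$. Moreover $|\beta|A_j^2\le\mu A_j/4$. Conditionally on the other coordinates, the probability densities of $Q_s$ and of $A_j$ therefore satisfy

$$p(Q_s)\le e^K,\qquad p(A_j)\le Ce^{K-3\mu A_j/4}\quad(j\notin S).\tag{11}$$

*(ii) An a priori bound.* Fix a site $j$ and let $W=\sum_ke^{-|k-j|/\tau}A_k$. The mass current on a bond $\langle kk'\rangle$ is at most $A_k+A_{k'}$. Hence $|\dot W|\le2d(e^{1/\tau}-1)W\le4dW/\tau$. All initial masses are at most $3B$, so

$$A_j(t)\le CB\tau^d\qquad(0\le t\le\tau).\tag{12}$$

*(iii) The comparison flow.* Put $v=C_0B\tau^d$, with $C_0$ a large constant, and $R=\lceil\tau\rceil+\lceil e^2v\tau\rceil$. Let $D$ be the ball of radius $R$ around $i$, together with all windows that meet it. Then $|D|\le C(B\tau^{d+1})^d$. Define $w(t)$, with $w(0)=z(0)$, as follows.

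If $\beta\ne0$, let $w$ obey (1) on $D$. Outside $D$, set $w_k(t)=e^{i\omega t}z_k(0)$ with $\omega=-\mu/\beta$. In the frame rotating at frequency $\omega$, this is the flow of $H-\omega A=(\beta H+\mu A)/\beta$ with the exterior held fixed. It preserves the measure $\mathfrak m=e^{-\beta H-\mu A}dz$, and all $A_j$ and $Q_s$ outside $D$ are constant.

If $\beta=0$, the measure $\nu_t$ factorizes between $D$ and its complement. We discard the exterior and let $w$ obey (1) on $D$ with the outgoing bonds removed. This flow conserves mass and volume, so it preserves $\mathfrak m$ on $D$ for any $J(t)$.

In both cases Lemma 1 applies to $w$ in each window inside $D$.

*(iv) Escape from $\Omega_t$.* The orbit $w$ can leave $\Omega_t$ only through a face $A_j=x$ or $Q_s=b_s\pm1$ belonging to $D$. Inside $\Omega_t$ we have $|\dot A_j|\le CB$ and $|\dot Q_s|\le e^{-x/500}$.

Divide time into steps of small length $\epsilon$. An orbit that first exits during a given step begins that step within $CB\epsilon$ of an $A_j$ face, or within $e^{-x/500}\epsilon$ of a $Q_s$ face. By (11), these boundary layers have $\nu_t$-probability at most $\epsilon e^{-\gamma x}$ per site, where

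$$\gamma=\min\{1/(4a),\,1/600\}.$$

Let $Z=\sup_{0\le t\le\tau}\mathfrak m(\Omega_t)$, and let $\mathcal G$ be the set of orbits that lie in $\Omega_t$ for all $t\in[0,\tau]$. Start at any $t_0\in[0,\tau]$ and sum over the steps forward and backward in time. The invariance of $\mathfrak m$ gives

$$\mathfrak m(\mathcal G)\ge\mathfrak m(\Omega_{t_0})-\eta Z,\qquad \eta=\tau|D|e^{-\gamma x}.$$

Taking the supremum over $t_0$ yields $\mathfrak m(\mathcal G)\ge(1-\eta)Z$. In particular, $\mathcal G$ has probability at least $1-\eta$.

Both $\nu_t$ and the law of $w(t)$ dominate the restriction of $\mathfrak m/Z$ to the time-$t$ section of $\mathcal G$. So $w(t)$ can be coupled to agree on $D$ with a sample $\zeta$ of $\nu_t$, with probability at least $1-\eta$. Choosing $c=\gamma/(d^2+4d+3)$ gives

$$\eta\le CB^d\tau^{-3d-2}.\tag{13}$$

*(v) Return to the true flow.* Put $d_r(t)=\max_{|j-i|\le r}|z_j(t)-w_j(t)|$. The two flows obey the same equation at the sites $|j-i|<R$. On $\mathcal G$, Eq. (12) and the bound $|w_j|^2\le3B$ give

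$$d_R\le v,\qquad d_r(t)\le v\int_0^td_{r+1}(t')\,dt'\quad(r<R).$$

Iterating $k=\lceil e^2v\tau\rceil$ times yields, for $t\le\tau$,

$$d_{\lceil\tau\rceil}(t)\le v\,\frac{(v\tau)^k}{k!}\le ve^{-k}\le e^{-\tau}.$$

Together with (3) and (13), this proves (a). On the exceptional events we use (12). The expectation in (b) is then at most $e^{-6\tau}+C\eta(B\tau^d)^3\le1/\tau$. ∎

The bounds are uniform in the pattern. They therefore extend to random patterns, including translation-invariant ones.

***Densities and temperature.*** The parameter $\beta$ is the inverse temperature of the background. Indeed, call a site *bulk* if it lies in no window. The law of a bulk site, given all other sites, is exactly the Gibbs law

$$p(z_j)\propto\exp\Big[-\mu A_j-\beta\Big(A_j^2+2J\,\mathrm{Re}\sum_{k\sim j}\bar z_jz_k\Big)\Big]\qquad(A_j\le x).\tag{14}$$

In [3] the temperature was instead measured with the geometric microcanonical thermometer [15]. We use this thermometer in its divergence form,

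$$\hat\beta=\nabla\cdot\frac{\xi}{|\xi|^2},\qquad \xi=\nabla H-\lambda\nabla A,\qquad \lambda=\frac{\nabla H\cdot\nabla A}{|\nabla A|^2},$$

with gradients taken in $\mathbb R^{2N}$. Its microcanonical average is the derivative of the entropy with respect to energy at fixed mass.

**Theorem 2.** *Let $d\le4$ and $\Delta=h-2a^2>0$. Consider any sequence of systems as in Theorem 1 with*

$$B\to\infty,\qquad L\ge B/x,\qquad \mu\to1/a,\qquad \beta=O(1/B),\qquad \frac1N\sum_sb_s^2\to\Delta .$$

*Put $\bar b=\sum_sb_s^3/\sum_sb_s^2$. Then, at arbitrarily chosen times $t\le\tau$, in probability,*

$$A/N\to a,\qquad H/N\to h,\qquad 2a\bar b\,\hat\beta\to-1 .$$

*The entropy per site of $\nu_t$ tends to $1+\ln(\pi a)$, the largest value compatible with mass density $a$.*

No upper bound on $N$ is required. Suitable patterns exist for every $\Delta>0$: take a sublattice of spacing $l_0$ and $b_s=B=(\Delta l_0^d)^{1/2}$. For $d\le4$ and large $l_0$, the spacing exceeds $B/x$.

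*Proof.* Now $K=O(1)$, so by (11) all moments of the background sites are bounded under $\nu_t$. The breather density is $O(B^{-2})$, and the windows occupy a fraction $O(n^d/B^2)\to0$ of the lattice.

Since $|\beta|x\to0$, the law (14) converges with all its moments to the complex Gaussian of variance $a$, uniformly in the conditioning. Let $f_j$ be one of

$$A_j-a,\qquad A_j^2-2a^2,\qquad \mathrm{Re}\,\bar z_jz_{j+\mathbf e},$$

where $\mathbf e$ is a lattice unit vector. Conditioning on all sites except $j$ shows that $\mathbb E f_jf_k\to0$, uniformly over bulk sites $j,k$ at distance at least two. Hence the average of $f_j\mathbf 1_{j\ \rm bulk}$ over any ball of radius $n$ tends to zero in $L^2(\nu_t)$.

These estimates pass to $z(t)$. For a fixed local polynomial $f$ of degree at most six, Theorem 1(b) gives

$$\mathbb E|f(z(t))-f(\zeta)|\le CB^3\tau^{-1/6}\to0 .$$

Now average over the centers of the balls. The background sites inside windows contribute $o(1)$. Under $\nu_t$, a breather has $A_s=b_s+O(1)$, and the hopping on its bonds is $O(\sqrt B)$ in $L^1$. Writing $H_{\rm hop}$ for the total hopping energy, we obtain, in $L^1$,

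$$\frac AN\to a,\qquad \frac{\sum_jA_j^2}{N}\to2a^2+\Delta,\qquad \frac{H_{\rm hop}}N\to0,\qquad \frac{\sum_jA_j^3}{N\bar b}\to\Delta .\tag{15}$$

This proves the first two limits.

For the thermometer, direct differentiation gives

$$\lambda=\frac{2\sum_jA_j^2+H_{\rm hop}}{A},\qquad \nabla\cdot\xi=16A-4N\lambda-\frac{8\sum_jA_j^2}{A},$$

$$|\xi|^2=16\sum_jA_j^3-4\lambda^2A+O\Big(A+\sum_jA_j^2\Big).$$

By (15), $\lambda\to2h/a$, $\nabla\cdot\xi/N\to-8\Delta/a$ and $|\xi|^2/(N\bar b)\to16\Delta$. The unit vector $\mathbf u=\xi/|\xi|$ is orthogonal to $\nabla A$, so

$$|\xi|^2\hat\beta=\nabla\cdot\xi-2\,\mathbf u\cdot(\mathrm{Hess}\,H)\,\mathbf u+4\lambda .$$

The Hessian term is $O(1+\max_jA_j)$. By (15) this is $O(\sqrt N)$ in probability, hence negligible compared with $N$. Thus $\bar b\hat\beta\to-1/(2a)$.

Finally, entropy is at least the sum of the conditional entropies of the coordinates, each given all the others. By (14), each bulk site contributes $1+\ln(\pi a)+o(1)$. The other coordinates have bounded conditional densities and contribute at least $-C$ each. The Jacobian contributes $O(|S|)$. The matching upper bound holds because the Gaussian maximizes entropy at given mean mass. ∎

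The point $(a,h)$ can also be matched exactly at fixed large $B$. Take $|S|B^2/N\to\Delta$, $1/\mu=a+\theta_1$ and $b_s=B\sqrt{1+\theta_2}$, with $\theta$ in a small square around the origin. The map

$$\theta\mapsto\Big(\frac{\langle A\rangle}N-a,\ \ \frac{\langle H\rangle/N-2\langle A\rangle^2/N^2}{\Delta}-1\Big)$$

is continuous. By (15) it tends to the identity as $B\to\infty$, uniformly in $\theta$ and $N$. Brouwer's theorem gives a zero, where the mean densities are exactly $(a,h)$.

For the chain, regard each window and each bulk site as one spin. Neighboring spins interact through a single bond of strength $O(|\beta|x)\ll1$. Dobrushin's condition then holds, and covariances decay geometrically [16]. So at fixed $B$ the densities concentrate at $(a,h)$ as $N\to\infty$.

For equal heights, the choice $\beta=-1/(2aB)$ makes the two temperatures agree to leading order. It also equates the breather frequency $2B$ with the chemical potential $-\mu/\beta$, which is Rumpf's balance condition [2]. The resulting NT state has

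$$\rho\simeq\frac{h-2a^2}{B^2}=4a^2(h-2a^2)\beta^2,\qquad \ln\tau\asymp\rho^{-1/4}\sqrt{\ln(1/\rho)}.\tag{16}$$

The simulations of [3], at $a=1$ and $h=2.4$, found breather masses up to about $22$ and $\rho\approx10^{-3}$. These heights are too small for our asymptotic estimates, but (16) with $B=22$ gives the comparable value $8\times10^{-4}$.

Theorem 2 also shows that $\hat\beta$ is controlled by the breathers. Any background with $\beta=O(1/B)$, of either sign, obeys the same lifetime bound and gives the same reading. The temperature of a metastable state is therefore not determined by $(a,h)$.

***Generation of NT states.*** Sampling (10) directly requires the functions $Q_s$. Case (II) avoids this. Let $J(t)$ be the convolution of the unit step with $n+1$ copies of the uniform density on $[0,2]$. Then $J\in C^n$ and $|J^{(l)}|\le1$ for $l\le n$. Moreover $J=0$ for $t\le0$ and $J=1$ for $t\ge2n+2$.

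**Corollary.** *Fix a pattern as in Theorem 2. Start from independent sites with uniform phases and exponential masses of mean $a$, conditioned to $[0,x]$ for $j\notin S$ and to $[b_j-1,b_j+1]$ for $j\in S$. Apply the ramp $J(t)$. For $2n+2\le t\le\tau$, the state agrees, in the sense of Theorem 1(b), with the time-independent ensemble (10) at $J=1$, $\beta=0$, $\mu=1/a$. The breathers persist as in Theorem 1(a), the densities tend to $(a,h)$, and $\hat\beta\simeq-1/(2a\bar b)$.*

*Proof.* At $t=0$ we have $Q_s=A_s$, so the product law is exactly $\nu_0$. For $t\ge2n+2$, each $Q_s$ equals its value for $J\equiv1$. Theorems 1 and 2 apply. ∎

Here the negative temperature is the microcanonical reading, while the background itself has $\beta=0$. The protocol corresponds to lowering the depth of an optical lattice, or to bringing initially separated waveguides together. It takes a time $O(\sqrt{B/\ln B})$, which is at most logarithmic in $\tau$.

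***Conclusions.*** Every point of $\mathrm R_n$ supports NT states with a finite density of breathers, whose lifetime is at least $\exp(c\sqrt{B\ln B})$ at any system size. Eliminating $B$, for every large time $t$ there is such a state, stationary up to $t$, with

$$\rho\asymp\frac{(\ln\ln t)^2}{(\ln t)^4},\qquad -\beta\asymp\frac{\ln\ln t}{(\ln t)^2}.$$

Hence no power-law coarsening bound holds uniformly for the Hamiltonian dynamics, even over initial states of almost maximal entropy.

Two questions remain open. Our lifetime is a lower bound, and we do not decide whether the exponential law fitted at moderate heights [6] persists for large $B$. We also do not prove that an arbitrary homogeneous initial condition relaxes to one of these states, as the simulations of [3] suggest.

---

**References**

[1] K. Ø. Rasmussen, T. Cretegny, P. G. Kevrekidis and N. Grønbech-Jensen, Phys. Rev. Lett. **84**, 3740 (2000).

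[2] B. Rumpf, Phys. Rev. E **69**, 016618 (2004); Europhys. Lett. **78**, 26001 (2007); Physica D **238**, 2067 (2009).

[3] S. Iubini, R. Franzosi, R. Livi, G.-L. Oppo and A. Politi, arXiv:1203.4162; New J. Phys. **15**, 023032 (2013).

[4] S. Iubini, A. Politi and P. Politi, J. Stat. Phys. **154**, 1057 (2014); J. Stat. Mech. (2017) 073201.

[5] G. Gradenigo, S. Iubini, R. Livi and S. N. Majumdar, J. Stat. Mech. (2021) 023201.

[6] S. Iubini, L. Chirondojan, G.-L. Oppo, A. Politi and P. Politi, Phys. Rev. Lett. **122**, 084102 (2019).

[7] A. Politi, P. Politi and S. Iubini, J. Stat. Mech. (2022) 043206.

[8] S. Iubini and A. Politi, *Effective grand-canonical description of condensation in negative-temperature regimes*, arXiv:2406.15140.

[9] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994); D. Bambusi, Nonlinearity **9**, 433 (1996).

[10] A. Carati and A. M. Maiocchi, Commun. Math. Phys. **314**, 129 (2012); W. De Roeck and F. Huveneers, Commun. Pure Appl. Math. **68**, 1532 (2015).

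[11] C. Arezzo and A. Scardicchio, *An entropic barrier to equilibration in the discrete nonlinear Schrödinger equation*, arXiv:2611.02025.

[12] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Benettin, L. Galgani and A. Giorgilli, Commun. Math. Phys. **113**, 87 (1987). For many-body systems, see D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[13] O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).

[14] O. E. Lanford, J. L. Lebowitz and E. H. Lieb, J. Stat. Phys. **16**, 453 (1977); C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo, J. Stat. Phys. **19**, 499 (1978). The local-mass bound (12) follows B. Dodson, A. Soffer and T. Spencer, arXiv:2003.08849.

[15] H. H. Rugh, Phys. Rev. Lett. **78**, 772 (1997) and arXiv:nlin/0201062; R. Franzosi, J. Stat. Phys. **143**, 824 (2011).

[16] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Ch. 8.
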